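\documentclass[prx,reprint,twocolumn]{revtex4-1}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{\mathbb E}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cR}{\mathcal R}

\begin{document}
\title{Chiral Floquet Transport without Many-body Localization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Two-dimensional many-body localized (MBL) Floquet systems can pump quantum information along their edge, at a rate given by the chiral unitary index. We prove that this index does not require localization. Consider the mutual information between the left half of a large sample at time zero and its lower half after $n$ periods. For any drive with exponentially decaying interactions, and any edge termination, this is linear in $n$ up to an error bounded by the squared radius of operator spreading in the bulk. Whenever the spreading is subdiffusive, the slope defines an index. It is additive, it is continuous on uniformly subdiffusive families, and it equals the known index in MBL systems. A direct transition between chiral Floquet phases therefore has dynamical exponent $z\le2$. The diffusive threshold is sharp, as we show with a circuit built on Hilbert curves. Finally, every real number is the index of some qubit drive with a logarithmic light cone, so slow spreading alone does not quantize the edge current.
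\end{abstract}

\maketitle

\section{Introduction}

Robust transport along a boundary relies on a bulk that does not take part in it. In the quantum Hall effect this is ensured by a spectral or mobility gap. An interacting, periodically driven (Floquet) system has no ground state to protect, and the corresponding role is usually given to many-body localization. Po, Fidkowski, Morimoto, Potter and Vishwanath \cite{Po}, and also Harper and Roy \cite{HarperRoy}, found that two-dimensional MBL Floquet systems form chiral phases, which extend the anomalous free-fermion insulators of Ref.~\cite{Rudner}. The edge of such a phase carries quantum information in one direction. The amount per period is the chiral unitary index $\nu=\log(p/q)$. It is obtained by isolating a unitary operator that acts only near the edge, and evaluating on it the index of Gross, Nesme, Vogts and Werner (GNVW) \cite{GNVW}.

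This theory has since grown in several directions. The GNVW index has been expressed through mutual information \cite{Duschatko,Gong}, extended to operators with tails \cite{RWW1,RWW2}, and given a pumping interpretation \cite{Nakai}. Zhang and Levin derived a bulk formula for it from a general notion of a `flow' between two overlapping regions \cite{ZhangLevin}. Fractional values occur for fermions \cite{Fermions} and in radical phases, where only a power of the Floquet operator is MBL \cite{Radical}. The latter are related to an $H^2(G,\mathbb Q_+)$ invariant of circuits of finite order \cite{Shirley,Tu}.

To our knowledge, every existing definition of the index for interacting systems assumes that the Floquet operator, or a power of it, is MBL. This is a serious restriction. Many-body localization in two dimensions is widely believed to be destroyed by avalanches \cite{Avalanche}, although it can persist for very long times \cite{AFI}. The assumption also fails at a transition between chiral phases, about which the theory then says nothing.

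Here we replace localization by a condition on the speed of operator spreading. Let $r_N$ be the distance beyond which the disorder-averaged out-of-time-order commutator (OTOC) in the bulk stays small for $N$ periods. We define the information $J_n$ transported along the edge in $n$ periods, and prove that for \emph{every} drive
\begin{equation}\label{eq:main}
\E\Big|J_n-\frac nN J_N\Big|\le C\,r_N^2\qquad(1\le n\le N).
\end{equation}
No conserved operators or recurrences are assumed, and the edge may be fully chaotic. When $r_N$ grows more slowly than $\sqrt N$, in a sense made precise below, $\nu=\lim J_n/n$ exists and extends the index of Ref.~\cite{Po}. The exponent $1/2$ cannot be improved. The extension is also a proper one, since $\nu$ can take any real value.

We begin with a soluble circuit that explains why diffusion is the borderline (Sec.~\ref{sec:model}). We then prove Eq.~\eqref{eq:main} (Sec.~\ref{sec:bbc}), and use it to define the index and to recover the MBL case (Sec.~\ref{sec:index}). Two further models establish sharpness and the range of values (Sec.~\ref{sec:beyond}). We draw consequences for transitions and prethermal regimes in Sec.~\ref{sec:phys}, and close with open questions in Sec.~\ref{sec:disc}. The longer estimates are given in full in the appendices.

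\section{A soluble chiral circuit}
\label{sec:model}

\subsection{Runners and tokens}

We use a variant of the SWAP model of Ref.~\cite{Po}. Call the plaquettes of the square lattice \emph{cells}. Each vertex $v$ carries eight qubits. They sit in slots labeled $(f,v)$ and $(e,v)$, one for each cell $f$ and each edge $e$ meeting at $v$. Let $e$ be a side of $f$ that runs clockwise from $v$ to $w$. The \emph{move} $(f,e)$ cycles the contents of four slots,
\begin{equation}\label{eq:move}
(f,v)\to(f,w)\to(e,w)\to(e,v)\to(f,v).
\end{equation}
It takes one qubit across $e$ in each direction. Two moves share a slot only if they share their cell or their edge. We declare some cells \emph{active}, and let each of them perform its top, right, bottom and left moves in the four quarters of the period.

The qubits fall into three classes. Each active cell has a \emph{runner}, which occupies one of the slots $(f,\cdot)$ and circles the cell clockwise once per period. Each edge between two active cells has a \emph{token}, which occupies one of the slots $(e,\cdot)$. The two adjacent runners cross that edge alternately and in opposite directions, and each sends the token back the other way. All remaining qubits are \emph{free}. By Eq.~\eqref{eq:move}, a free qubit changes vertex only by crossing an edge between an active and an inactive cell. Each such edge is crossed by one free qubit per period, with the active cell on its left. If all cells of a sample are active, the free qubits thus stream counterclockwise along its boundary.

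\subsection{Counting the chiral flow}

Take the sample $\Lambda_L=\{-L+1,\dots,L\}^2$. Its left half is $A=\{x_1\le0\}$ and its lower half is $B=\{x_2\le0\}$. They are bounded by a vertical and a horizontal line, which meet at the \emph{crossing point} $(\frac12,\frac12)$. Let $\Phi/\log2$ be the number of qubits that start in $A$ and end in $B$, minus the number that start in $A\cap B$.

Let $\omega_q^-$ and $\omega_q^+$ be the net numbers of downward crossings of the left and right halves of the horizontal line by the qubit $q$. No move carries a net flow across an edge, so $\sum_q\omega^-_q=0$. Hence
\begin{equation}\label{eq:count}
\frac{\Phi}{\log 2}=\sum_q\Big[\mathbf 1(q\text{ starts in }A)\,(\omega_q^-+\omega_q^+)-\omega_q^-\Big].
\end{equation}
A term vanishes unless the qubit crosses both lines, and it always differs from $-\omega^-_q$ by at most one. If all cells are active and $L\gg n$, only the runner of the central cell contributes, and $\Phi=n\log2$ after $n$ periods. The edge current thus equals a winding number of bulk trajectories, much as it equals the magnetization for free fermions \cite{Magnetization}.

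\subsection{The role of diffusion}

Equation~\eqref{eq:count} suggests the following heuristic. If qubits travel at most a distance $r$, only $O(r^2)$ of them can cross both lines. Their contributions are additive in time, up to an error of order one each. A signal that grows like $n$ should therefore be unambiguous when $r^2\ll n$. For an entangling evolution there are no trajectories to count. We will show that strong subadditivity of entropy leads to the same conclusion.

\section{Bulk-boundary correspondence without localization}
\label{sec:bbc}

\subsection{Drives and operator spreading}

Each site $x\in\mathbb Z^2$ now carries a $d$-dimensional Hilbert space, and distances are in the maximum norm. A \emph{drive} is a Hamiltonian $H(t)=\sum_Sh_S(t)$ of period one. The term $h_S$ acts on the finite set $S$, is piecewise continuous in $t$, and obeys
\begin{equation}\label{eq:local}
\sum_{S\ni x}\|h_S(t)\|\,e^{\mu\,\mathrm{diam}\,S}\le g
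\end{equation}
for all $x$ and $t$. The drive may be random, with $g$ and $\mu>0$ fixed, and $\E$ denotes the disorder average. No homogeneity is assumed. Positive constants $C,c,K$ may change from line to line. In this section they depend only on $d$, $g$ and $\mu$. Fractions of $L$ are rounded down.

We use the Lieb-Robinson bound in its standard form \cite{LR}. An operator supported on $S$ and evolved for a time $t$ can be confined to the $\ell$-neighborhood of $S$, with relative error $C|S|e^{-c(\ell-v_{\rm LR}t)}$. Changing the terms outside that neighborhood affects it by no more than this.

Let $\tau$ be the normalized trace, and $\|a\|_2^2=\tau(a^\dagger a)$. The infinite-temperature OTOC of a unitary $W$ is
\begin{equation}
F_W(x,y)=\tfrac12\,\mathop{\rm avg}_{\sigma,\sigma'}\big\|[W\sigma_xW^\dagger,\sigma'_y]\big\|_2^2,
\end{equation}
where $\sigma,\sigma'$ run over the $d^2$ generalized Pauli matrices. We write $F_n$ for the OTOC after $n$ periods on the infinite lattice. The \emph{spreading radius} $r_N$ is the smallest integer $r\ge1$ such that
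\begin{equation}\label{eq:radius}
\E F_n(x,y)\le N^{-8}\quad\text{for all }n\le N,\ |x-y|>r.
\end{equation}
It is nondecreasing, and $r_N\le CN$ by the Lieb-Robinson bound. It is a property of the bulk alone. Since only an average enters, rare thermal regions are allowed.

\subsection{The accumulated flow}

Take two copies of a finite sample, in the maximally entangled state defined by $\langle a^T\otimes b\rangle=\tau(ab)$. By a \emph{subsystem} we mean a unital subalgebra of the sample that is isomorphic to a full matrix algebra. For subsystems $\cM$ and $\cN$, let $I(\cM:\cN)$ be the mutual information between $\cM^T$ in the first copy and $\cN$ in the second. It is unchanged if both are conjugated by the same unitary. For the algebras of two sets of sites $S$ and $S'$, it equals $2|S\cap S'|\log d$.

Let $\cA$ and $\cB$ be the algebras of $A$ and $B$. We define
\begin{equation}
\Phi(W)=\tfrac12\big[I(W\cA W^\dagger:\cB)-I(\cA:\cB)\big].
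\end{equation}
The first term is the mutual information between the input $A$ and the output $B$ of $W$. For a permutation of qubits, $\Phi$ is the quantity counted in Sec.~\ref{sec:model}. A counterclockwise shift of $p$-level systems along the boundary gives $\Phi=\log p$.

The function $\Phi$ is a von Neumann version of the flow of Ref.~\cite{ZhangLevin}. It is additive under stacking and is unaffected by idle sites. Moreover,
\begin{equation}\label{eq:inv}
\Phi(uWu')=\Phi(W)
\end{equation}
if $u$ factorizes between $B$ and its complement, and $u'$ between $A$ and its complement. By the Fannes-Audenaert inequality \cite{Entropy}, on the sample $\Lambda_L$
\begin{equation}\label{eq:fannes}
\begin{gathered}
|\Phi(W)-\Phi(W')|\le\eta(\|W-W'\|),\\
\eta(\delta):=C\big(L^2\delta+\sqrt\delta\,\big).
\end{gathered}
\end{equation}

A \emph{termination} of size $L$ is any drive on $\Lambda_L$ that obeys Eq.~\eqref{eq:local} and has the same terms $h_S$ as $H$ for $S\subset\Lambda_{L/2}$. It is otherwise arbitrary. Let $U_L$ be its evolution over one period.

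\begin{theorem}\label{thm:term}
For every drive and every $n$ there is a number $J_n$ such that $|\Phi(U_L^n)-J_n|\le Ce^{-cL}$ for all terminations of size $L\ge Kn$.
\end{theorem}

The reason is that a term far from the crossing point is far from one of the two lines, so its effect can be absorbed into $u$ or $u'$ in Eq.~\eqref{eq:inv}. The argument follows the one for strict circuits in Ref.~\cite{ZhangLevin}, and is given in Appendix~\ref{app:term}.

\subsection{An area bound on the failure of additivity}

For four subsystems, define
\begin{align}
\Box(\cM_1,\cM_2;\cN_1,\cN_2)={}&I(\cM_2:\cN_2)-I(\cM_1:\cN_2)\nonumber\\
&-I(\cM_2:\cN_1)+I(\cM_1:\cN_1).
\end{align}
If $\cM_1\subset\cM_2$ and $\cN_1\subset\cN_2$, this is a conditional mutual information, and is nonnegative. We need a version for approximate inclusions. Write $\cM_1\subset_\delta\cM_2$ if
\begin{equation}
\mathop{\rm avg}_\sigma\|\sigma-P_{\cM_2}\sigma\|_2^2\le\delta^2,
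\end{equation}
where $\sigma$ runs over a generalized Pauli basis of $\cM_1$, and $P_{\cM_2}$ is the orthogonal projection onto $\cM_2$. Appendix~\ref{app:ssa} proves the following.

\begin{lemma}\label{lem:ssa}
(a) If $\cM_1\subset_\delta\cM_2$ and $\cN_1\subset_\delta\cN_2$, then $\Box(\cM_1,\cM_2;\cN_1,\cN_2)\ge-\eta(\delta)$.

(b) Let $\mathcal S$ and $\mathcal S'$ be the algebras of the sets $S$ and $S'$. Then $W\mathcal SW^\dagger\subset_\delta\mathcal S'$ with $\delta^2=\sum_{x\in S,\,y\notin S'}F_W(x,y)$, and $\mathcal S'\subset_\delta W\mathcal SW^\dagger$ with $\delta^2=\sum_{x\notin S,\,y\in S'}F_W(x,y)$.
\end{lemma}

Operators may spread much faster at the edge than in the bulk, and the next definition allows for this. Call a pair $(x,y)$ \emph{$a$-far} if $|x-y|>L/16$, or if $|x-y|>a$ and both sites lie in $\Lambda_{L/4}$.

\begin{lemma}\label{lem:area}
Let $V,W$ be unitaries on $\Lambda_L$ with $L\ge64$, and let $0\le a,b\le L/16$ be integers. Let $\delta^2$ be the sum of $F_W$ over $a$-far pairs plus the sum of $F_V$ over $b$-far pairs. Then
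\begin{equation}
|\Phi(VW)-\Phi(V)-\Phi(W)|\le8ab\log d+3\eta(\delta).
\end{equation}
\end{lemma}

\begin{proof}
Put $\cM=W\cA W^\dagger$ and $\cN=V^\dagger\cB V$. Invariance of $I$ under conjugation gives
\begin{equation}\label{eq:defect}
\Phi(VW)-\Phi(V)-\Phi(W)=\tfrac12\Box(\cA,\cM;\cB,\cN).
\end{equation}

Let $a(x_2)$ equal $a$ for $|x_2-\frac12|\le L/8$, and $L/16$ otherwise. Set $A^\pm=\{x_1\le\pm a(x_2)\}$. Define $B^\pm$ in the same way, with $b$ in place of $a$ and the axes exchanged. A pair with one site in $A^-$ and the other outside $A$ is $a$-far. So is a pair with one site in $A$ and the other outside $A^+$. Lemma~\ref{lem:ssa}(b) therefore gives
\[
\cA^-\subset_\delta\cM\subset_\delta\cA^+,\qquad \cB^-\subset_\delta\cN\subset_\delta\cB^+ .
\]
The collars $A^+\setminus A^-$ and $B^+\setminus B^-$ overlap only in a central rectangle of $4ab$ sites. Consequently
\[
\Box(\cA^-,\cA^+;\cB^-,\cB^+)=8ab\log d .
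\]

Now put $\varphi(\cM,\cN)=\Box(\cA^-,\cM;\cB^-,\cN)$. The definition of $\Box$ gives the identity
\begin{align*}
8ab\log d={}&\varphi(\cM,\cN)+\Box(\cM,\cA^+;\cB^-,\cN)\\
&+\Box(\cA^-,\cA^+;\cN,\cB^+).
\end{align*}
Each of the three terms is at least $-\eta$, by Lemma~\ref{lem:ssa}(a). Hence $-\eta\le\varphi\le8ab\log d+2\eta$. The same holds with $\cM$ replaced by $\cA$, or $\cN$ by $\cB$, or both. Finally,
\begin{align*}
\Box(\cA,\cM;\cB,\cN)={}&\varphi(\cM,\cN)-\varphi(\cA,\cN)\\
&-\varphi(\cM,\cB)+\varphi(\cA,\cB).
\end{align*}
This is at most $2(8ab\log d+3\eta)$ in absolute value, and Eq.~\eqref{eq:defect} completes the proof.
\end{proof}

Only the area where the collars overlap appears in the bound. Their widths at the edge of the sample play no role.

\begin{theorem}\label{thm:linear}
For every drive and all $1\le n\le N$,
\begin{equation}
\E\Big|J_n-\frac nNJ_N\Big|\le24\,r_N^2\log d+C .
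\end{equation}
\end{theorem}

\begin{proof}
Let $n+m\le N$. Apply Lemma~\ref{lem:area} with $W=U_L^n$, $V=U_L^m$, $a=b=r_N$ and $L=KN$. Here $K$ is a constant large enough that $r_N\le L/16$ and that the Lieb-Robinson errors below are $Ce^{-cL}$.

For $|x-y|>L/16$ we have $F_W\le Ce^{-cL}$. For $x,y\in\Lambda_{L/4}$ we have $F_W\le F_n+Ce^{-cL}$. The same holds for $V$. There are $O(N^4)$ pairs, so Eq.~\eqref{eq:radius} gives $\E\delta^2\le CN^{-4}$. By Jensen's inequality, $\E\eta(\delta)\le C$. Together with Theorem~\ref{thm:term}, this yields
\begin{equation}\label{eq:quasi}
\E|J_{n+m}-J_n-J_m|\le\Delta:=8r_N^2\log d+C .
\end{equation}

The rest is the usual stability argument for almost additive functions \cite{Hyers}. Let $\epsilon(n)=\E|J_n-\frac nNJ_N|$, and let $M$ be its maximum over $n\le N$. For $n\le N/2$, Eq.~\eqref{eq:quasi} gives $2\epsilon(n)\le\epsilon(2n)+\Delta\le M+\Delta$. For $N/2<n<N$ it gives $\epsilon(n)\le\epsilon(N-n)+\Delta\le(M+3\Delta)/2$. Since $\epsilon(N)=0$, we conclude that $M\le3\Delta$.
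\end{proof}

\section{The chiral unitary index}
\label{sec:index}

\subsection{Definition of the index}

We call a drive \emph{subdiffusive} if
\begin{equation}\label{eq:dini}
\sum_{i\ge0}2^{-i}\,r_{2^i}^2<\infty .
\end{equation}
This holds if $r_N=O(N^\beta)$ with $\beta<1/2$, and even if $r_N=O(\sqrt N/\log N)$.

\begin{theorem}\label{thm:index}
For a subdiffusive drive, $J_n/n$ converges in mean to a limit $\nu$. For every termination of size $L\ge Kn$,
\begin{equation}\label{eq:rate}
\E\big|\Phi(U_L^n)-n\nu\big|\le C\sum_{i\ge1}2^{-i}\,r_{2^in}^2 .
\end{equation}
\end{theorem}

\begin{proof}
For $n\le N\le2n$, Theorem~\ref{thm:linear} bounds $\E|J_n/n-J_N/N|$ by $Cr_{2n}^2/n$. Chaining such steps gives, for any drive and any $N\ge n$,
\begin{equation}\label{eq:chain}
\E\Big|\frac{J_n}n-\frac{J_N}N\Big|\le C\sum_{i\ge1,\ 2^in<2N}\frac{r^2_{2^in}}{2^in}.
\end{equation}
Since $r_N$ is nondecreasing, Eq.~\eqref{eq:dini} makes the right side tend to zero as $n\to\infty$, uniformly in $N$. The sequence is therefore Cauchy. Let $N\to\infty$ and apply Theorem~\ref{thm:term}.
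\end{proof}

For $r_N=O(N^\beta)$ with $\beta<1/2$, the transported information is thus $n\nu+O(n^{2\beta})$, however the edge is built.

\subsection{Robustness of the index}
\label{sec:robust}

The index is additive under stacking, because $J_n$ is. Regarding $k$ periods as a single one multiplies it by $k$. It has two further properties.

First, $\nu$ does not depend on the crossing point. Add one column to $A$, obtaining $A'$. This changes $\Phi(W)$ by $\frac12\Box(\cA,\cA';\cB,W^\dagger\cB W)$. The proof of Lemma~\ref{lem:area} applies with $A^-=A$, $A^+=A'$ and $b=r_n$, and the collars now overlap in $2r_n$ sites. So $J_n$ changes by at most $Cr_n=o(n)$ in mean. The same argument applies to $B$. In particular, $\nu$ is nonrandom if the disorder is stationary and ergodic under translations.

Second, $\nu$ is continuous. We say that drives $H^{(k)}$ converge \emph{termwise} to $H$ if they all obey Eq.~\eqref{eq:local} with the same constants, and $\E\int_0^1\|h^{(k)}_S-h_S\|\,dt\to0$ for each $S$.

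\begin{theorem}\label{thm:cont}
Suppose that $H^{(k)}\to H$ termwise, and that $\sup_kr_N^{(k)}$ obeys Eq.~\eqref{eq:dini}. Then $H$ is subdiffusive, and $\nu^{(k)}\to\nu$ in mean.
\end{theorem}

\begin{proof}
By the Lieb-Robinson bound, $\E F_n^{(k)}\to\E F_n$. Hence $r_N\le\sup_kr^{(k)}_N$. Terminate all the drives by keeping the terms inside $\Lambda_L$. At fixed $n$ and $L$, the quantity $\Phi(U_L^n)$ then converges in mean as $k\to\infty$, by Eq.~\eqref{eq:fannes}. By Eq.~\eqref{eq:rate}, $\Phi(U_{Kn}^n)/n$ approaches the index uniformly in $k$.
\end{proof}

\subsection{Index of MBL systems}

Following Ref.~\cite{Po}, we call a drive MBL if its bulk Floquet operator is a product $\prod_xu_x$ of commuting unitaries, where $u_x$ is within $Ce^{-c\ell}$ of a unitary supported within distance $\ell$ of $x$. Let $U_L$ be generated by the terms $h_S$ with $S\subset\Lambda_L$, and let $V_L=\prod_{x\in\Lambda_L}u_x$. The edge operator of Ref.~\cite{Po} is $Y_L=V_L^{-1}U_L$.

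\begin{theorem}\label{thm:mbl}
An MBL drive has $r_N=O(\log N)$. Its edge operator is exponentially close in $L$ to a strictly locality-preserving unitary $\widetilde Y_L$ on a ring, and
\begin{equation}
\nu=\lim_{L\to\infty}\log\mathrm{ind}(\widetilde Y_L),
\end{equation}
where $\mathrm{ind}$ is the GNVW index. If $d$ is a power of a prime $p$, then $\nu\in\mathbb Z\log p$.
\end{theorem}

The proof is in Appendix~\ref{app:mbl}. It uses Lemma~\ref{lem:area} with $ab=0$, for which additivity becomes exact as $L\to\infty$. If only the $k$-th power of the Floquet operator is MBL, the light cone is still logarithmic, and $\nu$ is $1/k$ times the index of that power. Radical phases are therefore included.

\section{Chiral Floquet models beyond localization}
\label{sec:beyond}

\subsection{Breakdown at diffusive spreading}

\begin{theorem}\label{thm:sharp}
There is a finite-depth circuit with $r_N\le8\sqrt N$ for which $J_n/n$ has both $0$ and $\log2$ as limit points. It is the termwise limit of MBL circuits that obey the same bound, and whose indices alternate between $0$ and $\log2$.
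\end{theorem}

\begin{proof}
For $D$ a power of two, the Hilbert curve \cite{Hilbert} visits every vertex of a $D\times D$ square once. It joins two adjacent corners, and traverses each dyadic subsquare without interruption.

The annulus $\Lambda_{2D}\setminus\Lambda_D$ consists of twelve such squares. In the eight squares of its left and right columns, place Hilbert curves with endpoints on the side facing the vertical line. In the other four, place them with endpoints on the outer side. They join into a simple closed curve that encircles the crossing point. Any $m$ steps along it cover a distance of at most $4\sqrt m$. For $m\le D^2$ this is because they stay in two consecutive dyadic squares of side less than $2\sqrt m$, and for larger $m$ it is trivial.

Let $\gamma_k$ be this curve for $D_k=2^{k^2}$, $k\ge1$. In the circuit of Sec.~\ref{sec:model}, give the cells between $\gamma_k$ and $\gamma_{k+1}$ the activity $\chi_k=k\bmod2$, where $1$ means active. The cells inside $\gamma_1$ have $\chi_0=0$. A free qubit either stays at its vertex or moves along a single curve, by at most four steps per period. Hence $r_N\le8\sqrt N$.

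Suppose that $8\sqrt n<D_{k+1}$. The only qubits that can cross both lines in $n$ periods are then the $O(D_k^2)$ free qubits on $\gamma_1,\dots,\gamma_k$. Every edge of $\gamma_j$ is crossed once per period, with the active side on the left. The qubits on $\gamma_j$ therefore have total $\sum\omega_q^-=n(\chi_{j-1}-\chi_j)$. Equation~\eqref{eq:count} gives
\begin{equation}\label{eq:hilbert}
J_n=n\chi_k\log2+O(D_k^2).
\end{equation}
Taking $n=D_kD_{k+1}$ proves the first claim.

For the second, keep only the first $k$ curves, and give the activity $\chi_k$ to every cell outside $\gamma_k$. The Floquet operator is then a product of disjoint cycles of bounded diameter, so it is MBL. Equation~\eqref{eq:hilbert} now holds for all $n$, and $\nu=\chi_k\log2$. This circuit agrees with the original one inside $\gamma_{k+1}$.
\end{proof}

Theorems~\ref{thm:index} and \ref{thm:cont} thus both fail at the exponent $1/2$.

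\subsection{Arbitrary values of the index}
\label{sec:real}

\begin{theorem}\label{thm:real}
Every real number is the index of a nonrandom drive of qubits that obeys Eq.~\eqref{eq:local} and has a logarithmic light cone. That is, for all $n\ge1$ and all one-site operators $a_x,b_y$ of unit norm, the bulk evolution satisfies
\begin{equation}\label{eq:log}
\|[a_x(n),b_y]\|\le Cn\,e^{-c|x-y|}.
\end{equation}
\end{theorem}

We first build a weakly coupled circuit with a small index. As in the finite-order circuits of Ref.~\cite{Shirley}, the circulation is controlled by auxiliary variables. Give each cell $f$ a clock $\theta_f\in m^{-1}\mathbb Z/\mathbb Z$ with $m=2^k$. Encode it in $k$ qubits in the Fourier basis, so that advancing the clock is a product of one-qubit phase gates.

The four moves of $f$ are assigned, in order, to the four quarters of the circle of $\theta_f$. Each is executed during a \emph{window} of length $1/16$ within its quarter. For every edge, choose one adjacent cell as its leader. The leader uses the first window of the quarter. The other cell does the same, unless the two windows would overlap in time as both clocks advance. In that case it uses the last window. One of the two choices always works, because the first and last windows are $1/8$ apart. The rule depends only on the difference of the two clocks.

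Write each move as $e^{-iG}$ with $\|G\|\le\pi$. Let $h(\theta)$ be the sum of $16G$ over the moves whose windows contain $\theta$. These moves act on disjoint slots. Fix $s\ge0$ in $m^{-1}\mathbb Z$. The \emph{clock circuit} evolves with $2s\,h(\theta+2st)$ for $0\le t\le\frac12$. In the second half of the period it advances all clocks by $s$. Apart from bounded one-qubit fields, its terms have norm at most $32\pi s$, and each qubit enters at most eight of them. Appendix~\ref{app:clock} proves the following.

\begin{lemma}\label{lem:clock}
The clock circuit spreads operators over a bounded number of cells, uniformly in $n$, $m$ and $s$. Its index is $s\log2$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:real}]
Let the target be $s\log2$ with $s\ge0$. The mirror image of the construction gives the negative values.

For each $j\ge4$ we place one clock circuit in $\mathbb Z^2$, with cell size $\ell_j=2^j$ and $m_j=2^{\ell_j-8}$. It occupies the rows $x_2\equiv\ell_j/2$ modulo $\ell_j$, which are disjoint for different $j$. Each segment $i\ell_j<x_1\le(i+1)\ell_j$ of such a row holds one clock and the eight slots of one vertex. Expand $s=\sum_{j\ge4}s_j$ with $s_j\ge0$ in $m_j^{-1}\mathbb Z$ and
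\[
s_j<1/m_{j-1}=2^{8-\ell_j/2}\qquad(j\ge5).
\]
Run layer $j$ with the step $s_j$. Its interactions have diameter $O(\ell_j)$ and strength $O(2^{-\ell_j/2})$, so Eq.~\eqref{eq:local} holds for small $\mu$.

Let $x$ belong to layer $j$. By Lemma~\ref{lem:clock}, the commutator in Eq.~\eqref{eq:log} vanishes unless $|x-y|\le C\ell_j$. By Duhamel's formula, $a_x(n)$ is also within $Cns_j$ of an operator on the site $x$. Together these facts give Eq.~\eqref{eq:log}, with the same constants for every finite stack of layers. A finite stack has index $\sum s_j\log2$. The finite stacks converge termwise to the full drive, so Theorem~\ref{thm:cont} gives $\nu=s\log2$.
\end{proof}

\section{Physical consequences}
\label{sec:phys}

\subsection{Transitions between chiral phases}

Suppose that two phases with different indices meet at a direct transition. By this we mean that drives from each phase converge termwise to the same critical drive. By Theorem~\ref{thm:cont}, the supremum of $r_N$ over these drives must violate Eq.~\eqref{eq:dini}. In particular, a bound $r_N\le CN^{1/z}$ can hold uniformly across the transition only if
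\begin{equation}
z\le2 .
\end{equation}
This excludes activated scaling, in which the radius grows only as a power of $\log N$, whatever the interactions and disorder. Theorem~\ref{thm:sharp} shows that $z=2$ is attained. That a change of topology forces transport has a single-particle precedent in the theory of Landau levels \cite{GKS}.

\subsection{Prethermal transport}

Reference~\cite{Po} anticipated that chiral transport would survive in a long prethermal regime even if localization is unstable. Equation~\eqref{eq:chain} gives a precise form of this expectation. Perturb an MBL drive of index $\nu_0$, and suppose only that the perturbed radius obeys $r_m\le C_0m^\beta$ for $m\le2N$, with $\beta<1/2$. Then $J_N/N$ is within $O(n^{2\beta-1})$ of $J_n/n$ in mean, for every $n\le N$.

Choose $n$ large, and then take the perturbation so weak that $J_n/n$ is close to $\nu_0$. Neither choice depends on $N$. The edge current therefore stays close to $\nu_0$ for as long as the bulk obeys this bound, even if the system eventually thermalizes.

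\subsection{Light cones and quantization}

A logarithmic light cone is a standard signature of many-body localization \cite{KimChandran}. The drives of Theorem~\ref{thm:real} have one, in operator norm and for all times. Yet if $\nu/\log2$ is irrational, Theorem~\ref{thm:mbl} shows that no power of their Floquet operator is MBL. Slow spreading is thus enough to make the edge current a bulk property, but not to quantize it. The value of that current can certify that a slow system is not MBL.

\section{Discussion}
\label{sec:disc}

We have extended the chiral unitary index from localized to subdiffusive Floquet systems. We have also shown that the diffusive exponent is the exact limit of the extension, and that the index takes all real values. The results for infinite times assume Eq.~\eqref{eq:dini}, which we have not established for any generic disordered model. Theorem~\ref{thm:linear} needs no such assumption. Three questions remain open.

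(i) Continuity forbids a jump of $\nu$ in a uniformly subdiffusive family, but it does not forbid a gradual change. We do not know whether two chiral phases can be joined by a continuous subdiffusive path.

(ii) The drives of Theorem~\ref{thm:real} have exponential tails. Which values of $\nu$ occur for subdiffusive drives of strictly finite range?

(iii) A logarithmic gap separates Eq.~\eqref{eq:dini} from the example of Theorem~\ref{thm:sharp}, and the threshold $N^{-8}$ in Eq.~\eqref{eq:radius} has not been optimized. It would be useful to know whether $r_N^2$ can be replaced by the mean-square radius of the OTOC.

\appendix

\section{Independence of the termination}
\label{app:term}

We prove Theorem~\ref{thm:term}. Consider two terminations, of sizes $L$ and $L'$ with $L\le L'\le2L$. Extend both by zero to $\Lambda_{2L}$, and interpolate linearly between them with a parameter $\lambda\in[0,1]$. Let $U(t,t')$ be the interpolated propagator, $W_\lambda=U(n,0)$, and $\delta h_S$ the difference of the terms. Then
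\[
\partial_\lambda W_\lambda=-i\sum_S\int_0^ndt\;U(n,t)\,\delta h_S(t)\,U(t,0).
\]
Only sets $S\not\subset\Lambda_{L/2}$ contribute. Those with diameter above $L/8$ contribute at most $Ce^{-cL}$ in total, by Eq.~\eqref{eq:local}. Every other such set lies on one side of one of the two lines, at a distance of at least $L/4$ from it.

Suppose that this is the horizontal line. Since $n\le L/K$, the operator $U(n,t)\delta h_SU(n,t)^\dagger$ is within $Ce^{-cL}\|\delta h_S\|$ of a Hermitian operator supported in $B$ or in its complement. If it is the vertical line, the same holds for $U(t,0)^\dagger\delta h_SU(t,0)$, with $A$ in place of $B$. Summing over $S$ and $t$ costs only powers of $L$. Hence
\[
\partial_\lambda W_\lambda=-i(Q_\lambda W_\lambda+W_\lambda Q'_\lambda)+O(e^{-cL}),
\]
where $Q_\lambda$ does not couple $B$ to its complement, and $Q'_\lambda$ does not couple $A$ to its complement.

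Let $u$ and $u'$ solve $\partial_\lambda u=-iQ_\lambda u$ and $\partial_\lambda u'=-iu'Q'_\lambda$, starting from the identity. The derivative of $u^\dagger W_\lambda u'^\dagger$ is $O(e^{-cL})$, so $W_1=uW_0u'+O(e^{-cL})$. Equations~\eqref{eq:inv} and \eqref{eq:fannes} give $|\Phi(W_1)-\Phi(W_0)|\le Ce^{-cL}$. Summing these bounds over the sizes $L,2L,4L,\dots$ proves the theorem.

\section{Strong subadditivity for approximate inclusions}
\label{app:ssa}

We prove Lemma~\ref{lem:ssa}. The facts used about entropies and states are collected in Ref.~\cite{Entropy}.

(a) We may assume that $\delta\le1$. The map $a^T\mapsto(P_{\cM_2}a)^T$ for $a\in\cM_1$ is unital and completely positive. It is therefore the adjoint of a channel from the system $\cM_2$ to a new system $\cM_*$, of the same dimension as $\cM_1$. The joint state $\rho_*$ of $\cM_*$ and the whole second copy satisfies
\[
\rho_*(a^T\otimes b)=\tau\big((P_{\cM_2}a)\,b\big).
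\]

We compare it with the corresponding state $\rho$ for $\cM_1$. Factorize the second copy as $\cM_1\otimes\mathcal K$. Then $\rho=\Omega\otimes\tau_{\mathcal K}$, where $\tau_{\mathcal K}$ is maximally mixed and $\Omega={\rm avg}_\sigma\,\bar\sigma\otimes\sigma$ is the maximally entangled projector. We have
\[
\rho_*(\Omega)=\mathop{\rm avg}_\sigma\|P_{\cM_2}\sigma\|_2^2\ge1-\delta^2 .
\]
The gentle measurement lemma gives $\|\rho_*-\Omega\rho_*\Omega\|_1\le2\delta$. The marginal of $\rho_*$ on $\mathcal K$ is $\tau_{\mathcal K}$. Hence $\Omega\rho_*\Omega=\Omega\otimes\kappa$, with $0\le\kappa\le\tau_{\mathcal K}$ and $\mathrm{tr}\,\kappa\ge1-\delta^2$. It follows that $\|\rho_*-\rho\|_1\le3\delta$.

Construct a channel from $\cN_2$ to $\cN_*$ in the same way. Dilate the first channel to an isometry from $\cM_2$ into $\cM_*\otimes\mathcal E$. Strong subadditivity, in the form of data processing for conditional mutual information, gives
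\begin{align*}
I(\cM_2:\cN_2)-I(\cM_*:\cN_2)&=I(\mathcal E:\cN_2|\cM_*)\\
&\ge I(\mathcal E:\cN_*|\cM_*)\\
&=I(\cM_2:\cN_*)-I(\cM_*:\cN_*).
\end{align*}
Channels contract the trace norm. Replacing $\cM_*$ by $\cM_1$ and $\cN_*$ by $\cN_1$ therefore changes each joint state in the outer expressions by at most $6\delta$. The one-party marginals are maximally mixed throughout. The dimensions are at most $d^{8L^2}$, so the Fannes-Audenaert inequality bounds the total change by $\eta(\delta)$.

(b) Let $\mathcal K$ be the commutant of $\cM_2$. The projection $P_{\cM_2}$ is the average of conjugations by the Pauli operators $\sigma'$ of $\mathcal K$. Hence
\[
\mathop{\rm avg}_\sigma\|\sigma-P_{\cM_2}\sigma\|_2^2=\tfrac12\mathop{\rm avg}_{\sigma,\sigma'}\|[\sigma,\sigma']\|_2^2=:k(\cM_1,\mathcal K).
\]
The function $k$ is symmetric in its arguments. If $\mathcal K=\mathcal K_1\otimes\mathcal K_2$, the averages over the two factors are commuting orthogonal projections $P_1$ and $P_2$. Since $1-P_1P_2\le(1-P_1)+(1-P_2)$, the function $k$ is subadditive over tensor factors of $\mathcal K$. By symmetry it is also subadditive in $\cM_1$. Splitting both arguments into single sites gives the two stated bounds.

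\section{Agreement with the GNVW index}
\label{app:mbl}

We prove Theorem~\ref{thm:mbl}. Constants may now depend on the MBL system.

\subsection{Light cone}

The unitary $u_z^n$ is within $Cne^{-c\ell}$ of a unitary supported within distance $\ell$ of $z$. The $u_z$ commute, so in evolving $a_x$ we may apply the distant ones first. Those with $|z-x|>\ell$ can then be dropped, at a cost $Cne^{-c\ell}$. The remaining ones keep the operator within distance $2\ell$, with a similar error. This gives Eq.~\eqref{eq:log}, and hence $r_N=O(\log N)$. The same bound holds for $V_L^{\pm n}$.

\subsection{Flow of the edge operator}

Fix $n$, and write $\simeq$ for equality up to terms that vanish as $L\to\infty$. All the unitaries below are exponentially close to unitaries on $\Lambda_{2L}$, where we evaluate $\Phi$. By Eq.~\eqref{eq:fannes}, the choice of approximant is immaterial. They all preserve locality up to exponential tails, uniformly in $L$.

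Both $U_L$ and $V_L$ reproduce the bulk evolution on $\Lambda_{3L/4}$, so $Y_L$ acts trivially there, up to exponentially small errors. In the same sense, $Y^{(j)}=V_L^{-j}Y_LV_L^j$ acts trivially on $\Lambda_{L/2}$ for $0\le j<n$. Let $Z$ be one of the $Y^{(j)}$, and let $W$ be a product of a bounded number of the factors $U_L^{\pm1},V_L^{\pm1}$. Apply Lemma~\ref{lem:area} on $\Lambda_{2L}$, with width $0$ for $Z$ and width $L/8$ for $W$. It gives
\[
\Phi(ZW)\simeq\Phi(Z)+\Phi(W)\simeq\Phi(WZ).
\]
From $V_L^jY^{(j)}=Y_LV_L^j$ we obtain $\Phi(Y^{(j)})\simeq\Phi(Y_L)$. From $U_L^n=V_L^nY^{(n-1)}\cdots Y^{(0)}$ we then obtain
\begin{equation}\label{eq:split}
J_n\simeq\Phi(V_L^n)+n\,\Phi(Y_L).
\end{equation}

To bound the first term, approximate $V_R^n$ within $Cne^{-cR}$ by a unitary $\widetilde V_R$ on $\Lambda_{2R}$. Increasing $R$ by one multiplies $V_R^n$ by a shell of factors $u_x^n$. Each of them is within $Cne^{-cR}$ of a unitary on one side of one of the two lines. By commutativity, we may place it on the left of $V_R^n$ if that line is horizontal, and on the right otherwise. Equations~\eqref{eq:inv} and \eqref{eq:fannes}, applied on $\Lambda_{2R+2}$, give
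\[
|\Phi(\widetilde V_{R+1})-\Phi(\widetilde V_R)|\le Cne^{-cR}.
\]
We sum this from $R=C\log2n$ onward, and use the trivial bound $|\Phi(\widetilde V_R)|\le CR^2$ at the starting point. The result is $|\Phi(V_L^n)|\le C\log^22n$ for large $L$. Dividing Eq.~\eqref{eq:split} by $n$, and sending first $L$ and then $n$ to infinity, shows that $\Phi(Y_L)\to\nu$.

\subsection{Reduction to a ring}

Averaging $Y_L$ over the unitaries of $\Lambda_{3L/4}$ changes it by an exponentially small amount. By polar decomposition, $Y_L$ is thus exponentially close to a unitary on the annulus $\Lambda_{2L}\setminus\Lambda_{3L/4}$. Divide the annulus into $36$ equal angular sectors, nine per quadrant, and regard these as the sites of a ring.

We use Theorem 3.1 of Ref.~\cite{RWW2}. It concerns an automorphism of a ring of at least eight sites, which maps every one-site operator of unit norm to within $\varepsilon$ of an operator on that site and its two neighbors. It provides an automorphism of strict range three that agrees with the given one on such operators up to $C\varepsilon$, with a universal constant $C$.

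Here $\varepsilon$ is exponentially small. Let $\widetilde Y_L$ implement the strict automorphism. Then $\widetilde Y_L^\dagger Y_L$ almost commutes with every sector. Averaging over the unitaries of each sector in turn shows that it is exponentially close to a phase, which we absorb. Thus $\Phi(\widetilde Y_L)\simeq\Phi(Y_L)$.

Finally, group the sectors into twelve blocks, numbered counterclockwise from the top. Let them have algebras $\mathcal S_j$ and Hilbert space dimensions $p_j$. Blocks $1$ to $6$ lie in $A$, and blocks $4$ to $9$ lie in $B$. For a nearest-neighbor unitary $Y$ on this ring, the structure theorem of GNVW \cite{GNVW} gives subsystems $\cR_j$, with Hilbert space dimensions $p'_j$, such that
\begin{align*}
Y(\mathcal S_{2i-1}\otimes\mathcal S_{2i})Y^\dagger&=\cR_{2i-1}\otimes\cR_{2i},\\
\mathcal S_{2i}\otimes\mathcal S_{2i+1}&=\cR_{2i}\otimes\cR_{2i+1}.
\end{align*}
The ratio $p'_{2i}/p_{2i}$ is determined by the action of $Y$ on blocks $2i-1$ and $2i$. It is the same for all $i$, and equals $\mathrm{ind}(Y)$. On the ring, $Y\cA Y^\dagger$ is generated by $\cR_1,\dots,\cR_6$, and $\cB$ by $\cR_4,\dots,\cR_9$. Since $p'_5p'_6=p_5p_6$,
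\begin{equation}\label{eq:strict}
\Phi(Y)=\log\frac{p_4'p_5'p_6'}{p_4p_5p_6}=\log\mathrm{ind}(Y).
\end{equation}
If $d$ is a power of $p$, so are all the $p_j$ and $p'_j$. The values then lie in the closed set $\mathbb Z\log p$, and so does their limit.

\section{Solution of the clock circuit}
\label{app:clock}

We prove Lemma~\ref{lem:clock}. Let $T_\theta(t)$ be the evolution of the slots under $h(\theta+t')$ for $0\le t'\le t$. Then $n$ periods of the drive act as $\sum_\theta|\theta+ns\rangle\langle\theta|\otimes T_\theta(ns)$.

Moves that share a slot have disjoint windows, and all other moves commute. Therefore
\begin{equation}\label{eq:T}
T_\theta(t)=E_{\theta+t}\,\Pi_\theta(t)\,E_\theta^{-1}.
\end{equation}
Here $E_\theta$ is the single layer of gates formed by the executed fractions of the moves in progress at $\theta$. The operator $\Pi_\theta(t)$ is the product of the moves that finish in $(0,t]$, in the order in which they finish. It is a permutation operator, with no additional phase.

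\subsection{Bounded spreading}

The moves of a cell still occur in cyclic order, and the two moves on an edge still alternate. The classification of Sec.~\ref{sec:model} therefore applies to $\Pi_\theta(t)$, with all cells active. Each runner stays on its cell, each token on its edge, and each free qubit at its vertex. Every trajectory is thus determined by the clocks within a bounded distance. By Eq.~\eqref{eq:T}, an operator on a slot spreads over a bounded number of cells, clocks included.

An operator that changes the clock of $f$ is dressed by $T_{\theta'}T_\theta^\dagger$, where $\theta'$ and $\theta$ differ only at $f$. The permutation $\Pi_{\theta'}\Pi_\theta^{-1}$ moves only slots near $f$, and depends only on clocks near $f$. The distant factors of $E$ cancel. This operator therefore also has bounded support, uniformly in $t$.

\subsection{The index}

Bounded spreading implies that $\nu$ exists, so we may evaluate it along the multiples $n$ of $8!\,m$. For these the clocks return to their initial values, and $t=ns$ is a multiple of $8!$. In one turn of the clocks, the runners and tokens return to their slots, and the free qubits are permuted within each vertex. Hence $\Pi_\theta(t)$ and $T_\theta(t)$ are trivial in the bulk, for every $\theta$.

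Terminate the system by keeping only the moves of the cells inside $\Lambda_{3L/4}$. Then $U_L^n$ acts only near the boundary of that square. Its range is bounded independently of $L$, because a causal chain of moves has at most $16t+2$ members. By Eq.~\eqref{eq:strict}, $\Phi(U_L^n)$ is the logarithm of its GNVW index.

Now modify this operator by using the value $0$ in place of $\theta_f$ for all cells in the right half. The result is again trivial in the bulk and of bounded range, so it has a GNVW index. Computed from blocks $3$ and $4$, this is the index of $U_L^n$. Computed from blocks $9$ and $10$, it is the index for $\theta\equiv0$. The latter case is the circuit of Sec.~\ref{sec:model}, run for $ns$ periods, for which Eq.~\eqref{eq:count} gives $\Phi=ns\log2$. Hence $J_n=ns\log2$ for these $n$, and $\nu=s\log2$.

\end{document}
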